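\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}

\begin{document}

\title{Optimal distortion for embeddings of hyperbolic spaces in products of trees}
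\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the hyperbolic space $\hyp^n$ embeds in the product of $n$
simplicial trees, with the sum metric, so that all distances are preserved
up to a bounded additive error. The same holds for every hyperbolic group
with $(n-1)$-dimensional boundary. For trees of valence $q+1$ this is
impossible, and the optimal distortion of $\hyp^n$ at scale 1 is
$1+(n-2)/\ln q+O(1/\ln^2q)$. On the other hand, an irreducible symmetric
space of higher rank has no quasi-isometric embedding in a finite product
of trees.
\end{abstract}

\section{Introduction}

A map $f:X\to Y$ of metric spaces is a quasi-isometric embedding with
{\em scale} $\la>0$ and {\em distortion} $\La\ge1$ if
$$\frac{\la}{\La}|xy|-\sigma\le|f(x)f(y)|\le\la|xy|+\sigma$$
for some $\sigma\ge0$ and all $x,y\in X$. It is {\em roughly isometric} if
$\la=\La=1$.

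All trees are simplicial, with edges of length 1. Except in
Theorem~\ref{Thm:ls}, the distance in a product is the sum of the distances
in the factors. We write $T$ for the homogeneous tree of countably infinite
valence, and $T_q$, $q\ge2$, for that of valence $q+1$. Visual hyperbolic
spaces and the capacity dimension $\cdim$ are recalled in
sect.~\ref{sect:rough}.

\begin{Thm}\label{Thm:rough}
For every $n\ge2$ there is a roughly isometric embedding $\hyp^n\to T^n$.
More generally, let $X$ be a visual Gromov hyperbolic space with
$\cdim\di X\le n-1$. Then for every $\la>0$ there is an embedding of $X$ in
a product of $n$ trees with scale $\la$ and distortion $1$.
\end{Thm}

\begin{Rem}
Quasi-isometric embeddings were constructed by Buyalo and Schroeder
\cite{BS1} for $\hyp^n$, and by Buyalo \cite{Bu} for the spaces $X$ above.
We use their trees; the new point is a choice of edge lengths that removes
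the multiplicative error. By \cite{BL}, $\cdim\di X=\dim\di X$ for
hyperbolic groups and for symmetric spaces of rank one. So the theorem
applies to these with $n=\dim\di X+1$, for any word metric in the case of a
group. Fewer trees do not suffice \cite{BS2,BDS}.
\end{Rem}

\begin{Rem}
Related results concern larger targets. The space $\hyp^n$ lies
isometrically in a median space of infinite rank, while complex hyperbolic
space lies isometrically in no median space, see \cite{CD}. Hyperbolic
spaces of finite asymptotic dimension are quasi-isometric to CAT(0) cube
complexes \cite{Pe}. For certain lattices, $\hyp^n$ can be approximated
equivariantly by cube complexes with distortion close to 1 \cite{BR}.
\end{Rem}

Buyalo, Dranishnikov and Schroeder \cite{BDS} proved that $\hyp^n$ and
hyperbolic groups embed quasi-isometrically in the product of the same
number of {\em binary} trees; see \cite{Na} for an extension. It is natural
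to ask for a common strengthening of their theorem and
Theorem~\ref{Thm:rough}. There is none for $\hyp^n$, and we find the
unavoidable loss to first order. Let $\La_n(q,\la)$ be the infimum of the
distortions of embeddings $\hyp^n\to T_q^n$ with scale $\la$.

\begin{Thm}\label{Thm:valence}
Let $n,q\ge2$, $\la>0$ and $\ka=\la\ln q$.
\begin{itemize}
\item[(a)] If $\ka<n-1$, there is no quasi-isometric embedding
$\hyp^n\to T_q^n$ with scale $\la$. If $\ka>n-1$, there is one, and
$\La_n(q,\la)\le\ka/(\ka-n+1)$.
\item[(b)] If $\ka>2n-2$, then
$$1+\frac{n-2}{\ka}\ \le\ \La_n(q,\la)\ \le\ 1+\frac{n-2}{\ka-2n+2}.$$
\item[(c)] No embedding $\hyp^n\to T_q^n$ has distortion $1$.
\end{itemize}
\end{Thm}

Thus for $n=2$ and $\ka>2$ the infimum is 1, and it is not attained. An
analogue of (c) for isometric embeddings of right-angled Artin groups is
proved in \cite{BBP}. We do not determine the term of order $\ka^{-2}$ for
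$n\ge3$, nor do we decide the case $\ka=n-1$. A weaker upper bound holds in
general.

\begin{Thm}\label{Thm:groups}
Let $X$ be as in Theorem~\ref{Thm:rough} and geodesic. Assume that $X$ has a
net with $O(e^{hR})$ points in every ball of radius $R$, where $h>0$. If
$\ka=\la\ln q>2h$, then $X$ embeds in $T_q^n$ with scale $\la$ and any
distortion $\La>\ka/(\ka-2h)$. In particular, for every $\ep>0$, an infinite
hyperbolic group $\Gamma$ with any word metric embeds with distortion
$1+\ep$ in the product of $\dim\di\Gamma+1$ binary trees.
\end{Thm}

The embedding of Theorem~\ref{Thm:rough} is also optimal for the other
product metrics.

\begin{Thm}\label{Thm:ls}
For $1\le s\le\infty$, the least distortion of an embedding of $\hyp^n$ in
the $\ell^s$-product of $n$ trees is $n^{1-1/s}$. For the Euclidean product
metric it is $\sqrt n$.
\end{Thm}

Finally, one may ask which symmetric spaces of noncompact type embed
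quasi-isometrically in a finite product of trees. Products of spaces of rank
one do, by the results above. There are no others.

\begin{Thm}\label{Thm:rank}
An irreducible symmetric space of noncompact type and rank at least $2$ has
no quasi-isometric embedding in a finite product of Gromov hyperbolic
spaces.
\end{Thm}

The closest earlier results known to us are that these spaces are not coarse
median \cite{Ha}, and that nonabelian simply connected nilpotent Lie groups
do not embed quasi-isometrically in products of trees \cite{Pa}.

\section{Proof of Theorem~\ref{Thm:rough}}\label{sect:rough}

\subsection{Idea of the embedding}

In \cite{BS1,Bu} the boundary is covered, at each level $k$, by small sets
of $n$ colors, and the sets of one color form a tree. As a point moves
towards the boundary, between 1 and $n$ of the trees advance at each level.
This variation causes the distortion. We compensate for it by feedback: a
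new edge is made long where the total progress so far is too small, and
short where it is too large. Nearby points have made almost the same
progress, so one decision serves a whole set of the covering.

\subsection{Coordinates}

Fix $o\in X$ and let $(\cdot|\cdot)$ be the Gromov product based at $o$.
That $X$ is {\em visual} means that for some $D$ and every $x\in X$ there is
$\xi\in\di X$ with $(x|\xi)\ge|ox|-D$. Let $Z=\di X$ carry a visual metric
of diameter at most 1, so that $|\xi\eta|$ is comparable to
$a^{-(\xi|\eta)}$ for some $a>1$.

Take a small $r\in(0,1/2]$ and put $\tau=\log_a(1/r)$. We give $x$ the
coordinates $(\xi,k)$, with $\xi$ chosen as above and
$k=\lfloor|ox|/\tau\rfloor$. For $x=(\xi,k)$ and $y=(\eta,l)$ we put
$$m=\max\{j\in\Z:\ j\le k,\ j\le l,\ |\xi\eta|\le r^j\},\qquad
t=t(x,y)=k+l-2m.$$
This notation is kept throughout sections
\ref{sect:rough}--\ref{sect:upper}. Hyperbolicity gives
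$(x|y)=\min\{|ox|,|oy|,(\xi|\eta)\}+O(1)$, and hence
\begin{equation}\label{eq:dist}
|xy|=\tau t+O(1).
\end{equation}
Here and below, $O(1)$ may depend on all fixed parameters, but not on the
points.

\subsection{Construction of the target trees}

The inequality $\cdim Z\le n-1$ means that for some $\de>0$ and all small
$s>0$, $Z$ has an open covering of mesh $\le s$ and Lebesgue number
$\ge\de s$ which is a union of $n$ disjoint families. It implies that for
every sufficiently small $r$ there are families $\cU_k^c$ of nonempty open
subsets of $Z$, with {\em level} $k\ge1$ and {\em color}
$c\in\{0,\dots,n-1\}$, such that
\begin{itemize}
\item[(i)] the members of level $k$ cover $Z$ and have diameter $\le r^k$;
\item[(ii)] the members of $\cU_k^c$ are pairwise disjoint;
\item[(iii)] if $U\in\cU_j^c$ meets $V\in\cU_k^c$ and $j<k$, then $U$
contains the closed $r^{k+1}$-neighborhood of $V$.
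\end{itemize}
This is \cite[Proposition~2.3]{Bu}, where (iii) is proved for the open
$\ga r^k$-neighborhood with $\ga>0$ independent of $r$. Members with
different levels or colors are regarded as different. Openness is used only
to see that the families are countable when $Z$ is separable.

For each color $c$ we form a rooted tree whose other vertices are the
members of that color. A member $V$ is joined to the member of highest level
among those of its color that contain it and have lower level. If there is
none, $V$ is joined to the root.

For $x=(\xi,k)$, let $\cC(x)=\cC(\xi,k)$ be the set of members of level
$\le k$ containing $\xi$, and let $\cC^c(x)$ be its part of color $c$. By
(ii) and (iii), $\cC^c(x)$, ordered by level, is a path issuing from the
root.

\begin{Lem}\label{Lem:common}
We have $\cC(x)\cap\cC(y)\sub\cC(\xi,m)$, and $\cC(\xi,m)\sm\cC(y)$ has at
most two members of each color.
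\end{Lem}

\begin{proof}
A common member of level $j$ has $j\le k,l$ and $|\xi\eta|\le r^j$, so
$j\le m$. Now let $U\in\cC^c(\xi,m)$ be followed by at least two members of
this path. The first of them, $V$, has level $j\le m-1$. Since
$|\xi\eta|\le r^{j+1}$ and $\xi\in V$, (iii) gives $\eta\in U$. Hence
$U\in\cC(y)$.
\end{proof}

\subsection{Choice of the edge lengths}

Put $\theta=\la\tau$, and take $r$ so small that $\theta\ge n$. Let
$M=\lceil\theta\rceil$ and $M'=\lfloor\theta/n\rfloor$. Each member $U$ will
be {\em heavy}, with weight $w(U)=M$, or {\em light}, with weight $w(U)=M'$.
The weight of a set of members is the sum of their weights.

\begin{Lem}\label{Lem:feedback}
The weights can be chosen so that $e(\xi,k):=w(\cC(\xi,k))-\theta k$
satisfies $|e(\xi,k)|\le3nM$ for all $\xi\in Z$ and $k\ge0$.
\end{Lem}

\begin{proof}
We have $e(\xi,0)=0$. Suppose that the weights of levels $\le k$ are chosen
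and the estimate holds for $k$. For each member $U$ of level $k+1$ pick
$\zeta\in U$. Declare $U$ heavy if $e(\zeta,k)<0$, and light otherwise. For
every $\xi\in U$ we have $|\xi\zeta|\le r^k$, so Lemma~\ref{Lem:common}
gives $|e(\xi,k)-e(\zeta,k)|\le2nM$.

A point $\xi$ lies in at least one and at most $n$ members of level $k+1$.
Thus $|e(\xi,k+1)-e(\xi,k)|\le nM$. If $e(\xi,k)\ge2nM$, all these members
are light, and $e(\xi,k+1)\le e(\xi,k)$ because $nM'\le\theta$. If
$e(\xi,k)<-2nM$, they are all heavy, and $e(\xi,k+1)\ge e(\xi,k)$ because
$M\ge\theta$. The estimate for $k+1$ follows.
\end{proof}

\subsection{Definition of the embedding}

We subdivide the edge leading from each member $U$ towards the root into
$w(U)$ edges of length 1. Let $f_c(x)$ be the end of the path $\cC^c(x)$,
and $f=(f_c)$. By Lemmas~\ref{Lem:common} and \ref{Lem:feedback},
\begin{align}\label{eq:f}
|f(x)f(y)|&=w(\cC(x))+w(\cC(y))-2w(\cC(x)\cap\cC(y))\notag\\
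&=\theta k+\theta l-2\theta m+O(1)=\theta t+O(1).
\end{align}
By \eqref{eq:dist}, this equals $\la|xy|+O(1)$. For $X=\hyp^n$ we have
$\cdim Z=n-1$, and the trees are countable, so they are subtrees of $T$.
This proves Theorem~\ref{Thm:rough}.\qed

\section{Proof of Theorem~\ref{Thm:groups}}\label{sect:groups}

\subsection{Folding the trees}\label{subsect:fold}

The finite words in the alphabet $\{0,\dots,q-1\}$ are the vertices of a
rooted subtree of $T_q$. Suppose that each member $U$ is assigned a word
$W(U)$ of length $w(U)$. Let $F_c(x)\in T_q$ be the concatenation of the
words along $\cC^c(x)$, and $F=(F_c)$.

The {\em legs} of color $c$ of the pair $x,y$ are the sequences
$$U_1,U_2,\ldots\in\cC^c(x)\sm\cC^c(y),\qquad
U_1',U_2',\ldots\in\cC^c(y)\sm\cC^c(x),$$
ordered by level. By Lemma~\ref{Lem:common}, $U_i$ and $U_i'$ have levels
$>m$ for $i\ge3$. Let $P_c$ be the length of the longest common beginning of
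$W(U_1)W(U_2)\dots$ and $W(U_1')W(U_2')\dots$, and $P=\sum_cP_c$. By
\eqref{eq:f},
$$|F(x)F(y)|=\la\tau t-2P+O(1).$$
Hence $F$ has scale $\la$ and distortion $\la/(\la-\be)$ as soon as
$0\le\be<\la$ and
\begin{equation}\label{eq:goal}
P\le\be\tau t/2+O(1)\quad\text{for all }x,y.
\end{equation}

The scheme of folding a tree by labeling its edges comes from \cite{BDS},
where the labels are given by an explicit diary. We choose them at random,
in the spirit of tree codes \cite{Sc}.

\begin{Lem}\label{Lem:local}
Consider countably many independent random variables with values in compact
metric spaces, and countably many events, each an open condition on a finite
nonempty set of the variables. Let each event have a size
$t\in\{1,2,\dots\}$. Assume that for some $A\ge1$
\begin{itemize}
\item[(1)] an event of size $t$ involves at most $At$ variables;
\item[(2)] the probabilities of the events of size $t$ involving any given
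variable have sum at most $Ae^{-t/A}$.
\end{itemize}
Then for some $t_0$ there are values of the variables for which no event of
size $\ge t_0$ occurs.
\end{Lem}

\begin{proof}
Put $\ga=1/(2A)$, and $z(E)=\Pr(E)e^{\ga t}$ for $E$ of size $t$. Discard
the events of size $<t_0$. For large $t_0$, the sum of $z(E)$ over the
events involving a given variable is at most $\ga/(2A)\le1/2$. So the
product of $1-z(E')$ over the events $E'$ sharing a variable with $E$ is at
least $\exp(-2At\cdot\ga/(2A))=e^{-\ga t}$. Thus
$\Pr(E)\le z(E)\prod(1-z(E'))$, which is the hypothesis of the Lov\'asz
local lemma \cite[Lemma~5.1.1]{AS}. Therefore any finitely many of the
events can be avoided. By compactness, all of them can.
\end{proof}

\subsection{Random words}

It suffices to embed the given net. Fix $\be$ with $2h/\ln q<\be<\la$, and
let the words $W(U)$ be independent and uniformly distributed. For points
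$x,y$ of the net with $t\ge1$, delete the first $2M$ letters from the word
of each of the $2n$ legs. Let $E(x,y)$, of size $t$, be the event that the
common beginnings of the remaining $n$ pairs of words have total length at
least $R=\lceil\be\tau t/2\rceil$.

This event involves only members of the legs of level $>m$, and there are at
most $nt$ of these. The legs are disjoint. Summing over the ways to
distribute $R$ among the colors, we get $\Pr(E(x,y))\le(R+1)^nq^{-R}$.

We count the events involving a given member $U$ of level $j$. Choose
$x_0=(\xi_0,k_0)$ with $U\in\cC(x_0)$, and let $z$ be the point of a
geodesic $ox_0$ with $|oz|=\tau j$. Since $(z|\xi_0)\ge|oz|-O(1)$, formula
\eqref{eq:dist} applies to $z$ with coordinates $(\xi_0,j)$. Suppose that
$E(x,y)$ involves $U$, say $U\in\cC(x)$ and $m<j\le k$. Then
$|\xi_0\xi|\le r^j$ and $|\xi_0\eta|\le2r^m\le r^{m-1}$. Therefore
$t(z,x)=k-j$ and $t(z,y)\le j+l-2m+2$, so that $|zx|+|zy|\le\tau t+O(1)$.
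There are $O(te^{h\tau t})$ such pairs in the net.

Since $\be\ln q>2h$, Lemma~\ref{Lem:local} applies. For the resulting words,
$P\le R+2nM$ if $t\ge t_0$, and $P=O(1)$ otherwise. This is \eqref{eq:goal}.
Letting $\be\to2h/\ln q$, we obtain Theorem~\ref{Thm:groups}.\qed

\section{Proof of Theorem~\ref{Thm:valence}: upper bounds}\label{sect:upper}

Two improvements are needed. First, the words will depend linearly on
position, so that we count differences of points instead of pairs. This
gains a factor 2. Second, a tree can fail to separate two points for a long
time only if it rarely advances. The points then stay close to faces of
cubes, which have dimension $n-2$.

\subsection{Cubes and their histories}

Let $p\ge2n$ be a large integer with $p\equiv1\pmod n$. Put $r=1/p$,
$\tau=\ln p$, and $Z=[0,1)^{n-1}$ with the maximum metric. We identify
$(\xi,k)$, $k\ge0$, with the point $(\xi,p^{-k})$ of the upper half-space
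model of $\hyp^n$. Then \eqref{eq:dist} holds. These points form a net in
the region $Z\times(0,1]$, which contains arbitrarily large balls. It
suffices to embed this region: $\hyp^n$ is homogeneous, and $T_q^n$ is
locally finite and vertex-transitive, so a diagonal argument then embeds
$\hyp^n$ with the same scale and distortion.

We use a variant of the cubes of \cite{BS1}. Taking integer parts
coordinatewise, put
$$a_k^c(\xi)=\Big\lfloor p^k\Big(\xi+\frac cn(1,\dots,1)\Big)\Big\rfloor\in\Z^{n-1}.$$
The $k$-th {\em digit} of $\xi$ in color $c$ is
$a_k^c(\xi)-pa_{k-1}^c(\xi)\in\{0,\dots,p-1\}^{n-1}$. Let $\cU_k^c$ consist
of those nonempty fibers of $a_k^c$ on which no coordinate of the $k$-th
digit is $0$ or $p-1$.

Property (ii) is clear. The $p^{-k-1}$-neighborhood of a member of $\cU_k^c$
lies in one fiber of $a_{k-1}^c$, which gives (iii). A coordinate $\xi_i$
prevents $\xi$ from lying in a member of $\cU_k^c$ only if
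$p^{k-1}\xi_i+c/n\in[-1/p,1/p)+\Z$. This happens for at most one $c$. As
there are $n-1$ coordinates and $n$ colors, (i) holds. We take the weights
from Lemma~\ref{Lem:feedback} and use the notation of
sect.~\ref{subsect:fold}.

The {\em history} of $\xi$ in color $c$ up to level $k$ is the sequence of
its first $k$ digits, with every coordinate other than $0$ and $p-1$
replaced by the symbol $*$. It is a word of length $k$ over an alphabet of
$3^{n-1}$ letters. It is the same for all points of a member $U\in\cU_k^c$,
and we denote it by $\pi(U)$.

Two histories of length $m$ are {\em adjacent} if they belong, in one color,
to points at distance $\le p^{-m}$. A history is adjacent to at most
$7^{n-1}$ histories. Indeed, each coordinate of $a_m^c$ changes by $0$ or
$\pm1$. Adding 1 turns the final string of entries $p-1$ into zeros and
changes one more entry, which leaves at most three possibilities.
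Subtracting 1 is similar.

\subsection{Synchronization}

The next lemma is modeled on the synchronization strings of \cite{HS}.

\begin{Lem}\label{Lem:sync}
For every $\ep>0$ there is $J$, independent of $p$, with the following
property. One can assign to each history $\pi$ a word $B(\pi)$ of length $J$
so that for all $x,y$ and each color, at most $\ep t+O(1)$ indices $i\ge3$
satisfy
$$\pi(U_i)\ne\pi(U_i')\quad\text{and}\quad B(\pi(U_i))=B(\pi(U_i')).$$
\end{Lem}

\begin{proof}
Choose $J$ with $q^{\ep J}\ge3^n$, and let the words $B(\pi)$ be independent
and uniformly distributed. Write $\pi|j$ for the beginning of $\pi$ of
length $j$. An event of size $t=k+l-2m$ is specified by
\begin{itemize}
\item histories $\pi,\pi'$ of lengths $k,l\ge m$ with $\pi|m$ and $\pi'|m$
adjacent;
\item sequences $m<j_1<\dots<j_s\le k$ and $m<j_1'<\dots<j_s'\le l$, where
$s=\lceil\ep t\rceil$ and $\pi|j_i\ne\pi'|j_i'$ for all $i$.
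\end{itemize}
The event is that $B(\pi|j_i)=B(\pi'|j_i')$ for all $i$. A longest history
in the $i$-th equation occurs in no earlier equation. Hence the probability
is $q^{-Js}\le3^{-nt}$.

The event involves at most $t$ variables. A given variable is involved in at
most $2t^2\,7^{n-1}\,3^{(n-1)t}\,2^t$ events of size $t$. The factors count
the side on which it occurs, the numbers $m,k,l$, the adjacent history, the
remaining letters, and the two sequences. So Lemma~\ref{Lem:local} applies.
The claim follows on taking for $\pi,\pi'$ the histories of $\xi,\eta$ up to
levels $k,l$.
\end{proof}

\subsection{Definition of the words}

Fix $\be>0$ such that
\begin{equation}\label{eq:beta}
\be\ln q>n-1\qquad\text{or}\qquad\be(\ln q-n/\la)>n-2.
\end{equation}
Fix $\ep>0$ and the corresponding $J$. Let $p$ be so large that $M'>J+1$,
and fix $B$ as in Lemma~\ref{Lem:sync}. Given vectors
$\al_k^c\in(\R/\Z)^{n-1}$, the word $W(U)$ for $U\in\cU_k^c$ consists of
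\begin{itemize}
\item the letter $1$ if $U$ is heavy, and $0$ if it is light;
\item the word $B(\pi(U))$;
\item the first $w(U)-J-1$ digits, in base $q$, of the fractional part of
$\langle\al_k^c,a_k^c(U)\rangle$.
\end{itemize}

Consider a pair $x,y$. Because of the first letters, the common beginning of
the words of the legs of color $c$ consists of whole words $W(U_i)=W(U_i')$,
$i\le s_c$, and fewer than $M$ further letters. Call $(U_i,U_i')$ {\em good}
if $3\le i\le s_c$ and $\pi(U_i)=\pi(U_i')$. The two members of a good pair
have the same level $j>m$ and the same weight. Let $G$ be the set of the
indices $g=(c,j)$ of good pairs, let $w_g$ be their weights, and
$R=\sum_gw_g$. By Lemma~\ref{Lem:sync},
\begin{equation}\label{eq:PR}
P\le R+nM\ep t+O(1).
\end{equation}

If $G\ne\emptyset$, let $m+L$ be the highest level in $G$, so that
$L\le t/2$. For $g=(c,j)\in G$ put $b_g=a_j^c(\xi)-a_j^c(\eta)$. This vector
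is nonzero, since the two members are different. Equality of their words
gives
\begin{equation}\label{eq:event}
\operatorname{dist}(\langle\al_j^c,b_g\rangle,\Z)<q^{J+1-w_g}
\quad\text{for all }g=(c,j)\in G.
\end{equation}
We call $(m,L,G,(w_g),(b_g))$ a {\em pattern} if it arises in this way from
some $x,y$ and some choice of the vectors $\al_k^c$.

\begin{Lem}\label{Lem:count}
There is $K=K(n)$ such that the number of patterns with given $m,L,R$ is at
most $K^Lp^{(n-2)L+\min\{L,R/M'\}+2}$.
\end{Lem}

\begin{proof}
There are at most $3^{nL}$ choices of $G$ and $(w_g)$. Fix $c$ with
$(c,m+L)\in G$. The histories of $\xi$ and $\eta$ in color $c$ agree up to
level $m+L$. Call a level $j\in(m,m+L]$ {\em active} if $\xi$ lies in a
member of $\cU_j^c$; this is equivalent to the same condition on $\eta$.
There are at most $2^L$ choices for the set of active levels.

By Lemma~\ref{Lem:common}, the members at the active levels belong to the
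legs. They form consecutive strings there, ending with the good pair of
level $m+L$. Counting backwards, we see that they are paired level by level
and have equal histories. All but at most two of these pairs are good. So
the number $\nu$ of active levels is at most $\min\{L,R/M'+2\}$.

The vector $u=a_{m+L}^c(\xi)-a_{m+L}^c(\eta)$ is determined by
$a_m^c(\xi)-a_m^c(\eta)\in\{-1,0,1\}^{n-1}$ and the differences of the
digits at the levels in $(m,m+L]$. At an active level there are at most
$(2p)^{n-1}$ possible differences. At any other level, some coordinate is
$0$ in both digits or $p-1$ in both, so there are at most $(n-1)(2p)^{n-2}$.
This leaves at most $C(n)^Lp^{(n-2)L+\nu}$ choices for $u$.

Finally, let $g\in G$ have level $j$. In every coordinate, $b_g$ and $u$
differ by less than 1 from $p^j(\xi-\eta)$ and $p^{m+L}(\xi-\eta)$
respectively. So $b_g$ differs by less than 2 from $p^{j-m-L}u$. Given $u$,
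there are at most $4^{(n-1)nL}$ choices of $(b_g)$.
\end{proof}

Now let the $\al_k^c$ be independent and uniformly distributed. To each
pattern with $R\ge\be\tau L$ we associate the event \eqref{eq:event}, of
size $L$. It involves at most $nL$ variables, and its probability is at most
$(2q^{J+1})^{nL}q^{-R}$. Write $R=\rho\tau L$. By Lemma~\ref{Lem:count}, the
events with given $m,L$ have total probability at most
$$p^2K_1^L\sup_{\rho\ge\be}p^{L\psi(\rho)},\qquad
\psi(\rho)=n-2+\min\{1,\rho\tau/M'\}-\rho\ln q,$$
where $K_1$ does not depend on $p$. As $p\to\infty$, we have
$\tau/M'\to n/\la$. So by \eqref{eq:beta} there is $\de>0$ such that
$\psi\le-\de$ on $[\be,\infty)$ for all large $p$. We fix such a $p$ with
$K_1p^{-\de}<1/2$.

A given variable occurs in events of size $L$ for at most $L$ values of $m$.
Thus Lemma~\ref{Lem:local} applies. It gives vectors $\al_k^c$ such that,
for every pair $x,y$ with $G\ne\emptyset$, either $R<\be\tau L$ or $L$ is
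bounded. In all cases $R\le\be\tau t/2+O(1)$. Since $M\le2\la\tau$,
\eqref{eq:PR} yields \eqref{eq:goal} with $\be+4n\la\ep$ in place of $\be$.

Let $\ep\to0$. If $\ka>n-1$, letting $\be\to\la(n-1)/\ka$ gives the upper
bound in (a). If $\ka>2n-2$, letting $\be\to\la(n-2)/(\ka-n)$ gives the upper
bound in (b).\qed

\section{Proof of Theorem~\ref{Thm:ls} and of the lower bounds in
Theorem~\ref{Thm:valence}}

Let $f=(f_0,\dots,f_{n-1})$ be a quasi-isometric embedding of $\hyp^n$ in a
product of $n$ trees, with scale $\la$ and distortion $\La$. After a bounded
perturbation, $f$ is continuous. In this section $O(1)$ depends only on $f$.
The main point is that from every point one can go arbitrarily far while
moving in only one prescribed tree.

\begin{Lem}\label{Lem:one}
For every color $c$, point $z\in\hyp^n$, direction $v$ at $z$ and $L>0$,
there is $y$ with $|zy|=L$ such that $zy$ makes an angle $\ge\pi/4$ with
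$v$, and $|f_{c'}(z)f_{c'}(y)|=O(1)$ for all $c'\ne c$.
\end{Lem}

\begin{proof}
The product of the trees of colors $c'\ne c$ is a cube complex of dimension
$\le n-1$. The open stars of the vertices of its barycentric subdivision are
uniformly bounded and cover it with multiplicity $\le n$. The components of
their preimages form an open covering of $\hyp^n$ of multiplicity $\le n$.

We claim that some member $W$ of this covering contains two points $y_1,y_2$
of the sphere $S$ of radius $L$ about $z$ with $\angle_z(y_1,y_2)\ge\pi/2$.
Suppose not. Take a finite partition of unity $(\varphi_W)$ on the closed
ball bounded by $S$, subordinate to the covering. Let $v_W$ be the unit
vector at $z$ pointing to some point of $W\cap S$, or $0$ if this set is
empty. Put $\Phi=\sum\varphi_Wv_W$. For $y\in S$, the vector $\Phi(y)$ has
positive scalar product with the direction to $y$. So $\Phi|_S$ has degree 1
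about $0$, and the image of $\Phi$ contains a neighborhood of $0$. This is
impossible, since the image lies in finitely many simplices of dimension
$\le n-1$.

On $W$, the maps $f_{c'}$, $c'\ne c$, vary by $O(1)$. Hence $f_c|_W$ is a
quasi-isometric embedding with uniform constants. The connected set $f_c(W)$
contains the segment $f_c(y_1)f_c(y_2)$. Preimages in $W$ of the points of
this segment form a uniform quasi-geodesic from $y_1$ to $y_2$. The geodesic
$y_1y_2$ passes within $O(1)$ of $z$, so by the Morse lemma $W$ does too.
Both $y_1$ and $y_2$ therefore satisfy the last condition of the lemma, and
at least one of them satisfies the condition on the angle.
\end{proof}

We use two standard facts about a triangle $xyz$ in $\hyp^n$ whose angle at
$z$ is at least $\pi/8$. First, $|xy|\ge|xz|+|zy|-O(1)$. Second, the angle
at $x$ tends to 0 uniformly as $|xz|\to\infty$.

\begin{proof}[Proof of Theorem~\ref{Thm:ls}]
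On $\R^n$ we have $n^{1/s-1}\|\cdot\|_1\le\|\cdot\|_s\le\|\cdot\|_1$. So the
embedding of Theorem~\ref{Thm:rough} has distortion $n^{1-1/s}$.

Conversely, let $f$ be an embedding in an $\ell^s$-product. Start at any
$z_0$. Obtain $z_{c+1}$ from $z_c$ by Lemma~\ref{Lem:one} with color $c$,
length $L$ and, for $c\ge1$, the direction to $z_0$. Then
$|z_0z_n|\ge nL-O(1)$, whereas $|f_c(z_0)f_c(z_n)|\le\la L+O(1)$ for every
$c$. Hence $\la nL/\La\le n^{1/s}\la L+O(1)$. Let $L\to\infty$.
\end{proof}

From now on the target is $T_q^n$ with the sum metric.

\begin{proof}[Proof of the first claim of Theorem~\ref{Thm:valence}(a)]
A ball of radius $R$ in $\hyp^n$ contains at least $c_0e^{(n-1)R}$ points,
$c_0>0$, so far apart that their images are pairwise at distance $>n$. These
images lie in a ball with $O(R^ne^{\ka R})$ vertices. Thus $\ka\ge n-1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{Thm:valence}(b)]
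Let $n\ge3$; we prove the bound for all $\ka$. Let $S$ be the sphere of large
radius $R$ about a point $o$, and $\mu$ its normalized volume. There is
$v\in T_q$ such that the preimage under $f_0$ of each component of
$T_q\sm\{v\}$ has $\mu$-measure $\le1/2$. Put $Y=S\cap f_0^{-1}(v)$.

Either $\mu(Y)\ge1/4$, or some union of these preimages is an open subset of
$S$ of measure between $1/4$ and $1/2$ with boundary in $Y$. Intrinsically,
$S$ is a round $(n-1)$-sphere of radius $\sinh R$. By the isoperimetric
inequality, in both cases the 1-neighborhood of $Y$ in $S$ has volume at
least a constant times $e^{(n-2)R}$. So for a fixed large $D$, the set $Y$
contains a $D$-separated set $Y'$ of at least $c_0e^{(n-2)R}$ points, where
$c_0>0$ is independent of $R$.

For each $x\in Y'$ take $y$ from Lemma~\ref{Lem:one} with color $0$, length
$L$ and the direction to $o$. The points $f_0(y)$ lie within $\la L+O(1)$ of
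$v$, hence on $O(e^{\ka L})$ edges. Put $L=((n-2)R-C)/\ka$ with a large
constant $C$. Then there are distinct $x,x'\in Y'$ whose points $y,y'$
satisfy $|f_0(y)f_0(y')|\le1$. The other coordinates moved by $O(1)$, so
$$|f(y)f(y')|\le|f(x)f(x')|+O(1)\le\la|xx'|+O(1).$$

For large $D$, the base angles of the isosceles triangle $oxx'$ are at most
$\pi/16$. Hence $\angle_x(y,x')\ge\pi/8$, and so $\angle_{x'}(x,y)\le\pi/16$
if $D$ is large. It follows that $\angle_{x'}(y,y')\ge\pi/8$, and
$|yy'|\ge|xx'|+2L-O(1)$. Comparing the two estimates, we get
$$2L\le(\La-1)|xx'|+O(1)\le2(\La-1)R+O(1).$$
Letting $R\to\infty$ gives $\La-1\ge(n-2)/\ka$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:valence}(c)]
For $n\ge3$ this has just been proved. Let $n=2$ and $\La=1$.
Lemma~\ref{Lem:one} with color 1 gives points $x_i\to\infty$ whose images
under $f_0$ are within $O(1)$ of each other. Fix $L$. The same lemma with
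color 0 gives $y_i$ with $|x_iy_i|=L$ and $|f_1(x_i)f_1(y_i)|=O(1)$. Thus
$|f_0(x_i)f_0(y_i)|=\la L+O(1)$.

The points $f_0(y_i)$ lie on finitely many edges. So there are $i,j$ with
$D:=|x_ix_j|\ge L$ and $|f_0(y_i)f_0(y_j)|\le1$. Computing distances in the
target, we find that $|y_iy_j|=D+O(1)$, and that $|x_iy_j|$ and $|x_jy_i|$
equal $D+L+O(1)$. The four-point inequality in $\hyp^2$ gives
$2D+2L\le\max\{2D,2L\}+O(1)$, which is false for large $L$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:rank}}

We average the embedding over a solvable group; for this use of amenability
compare \cite{Sh}. Each hyperbolic factor then sees only one direction in a
maximal flat, and a commutator of two root elements is seen by none.

Identify the symmetric space with the group $S=AN$ of an Iwasawa
decomposition, with a left invariant metric, and write $|g|$ for the
distance from $1$ to $g$. Let $\fa$ be the Lie algebra of $A$. Suppose that
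$f=(f_c)$ is a quasi-isometric embedding of $S$ in a finite product of
hyperbolic spaces.

\subsection{Averaging}

The function $(g,g')\mapsto|f_c(g)f_c(g')|$ on $S\times S$ is large scale
Lipschitz, so it is at bounded distance from a Lipschitz function. Let
$\Omega$ be the closure, for locally uniform convergence, of the set of left
translates of the tuple of these Lipschitz functions. It is a compact
metrizable $S$-space.

For $\om=(\om_c)\in\Omega$, each $\om_c$ satisfies the axioms of a
pseudometric and the four-point inequality of hyperbolicity up to a uniform
additive constant. Moreover, $\sum_c\om_c$ is uniformly quasi-isometric to
the metric of $S$. Since $S$ is amenable, $\Omega$ carries an ergodic
invariant probability measure $\mu$. Put
$$\ell_c(g)=\int_\Omega\om_c(1,g)\,d\mu(\om).$$
By invariance, $\ell_c(gg')\le\ell_c(g)+\ell_c(g')+O(1)$ and
$\ell_c(g^{-1})=\ell_c(g)+O(1)$. Also, for some $C\ge1$,
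\begin{equation}\label{eq:ell}
|g|/C-C\le\sum_c\ell_c(g)\le C|g|+C.
\end{equation}

\begin{Lem}\label{Lem:kernel}
For every $c$ there is a subspace $\fa_c\sub\fa$ of codimension $\le1$ such
that $\ell_c(\exp kH)=o(k)$ as $k\to\infty$, for all $H\in\fa_c$.
\end{Lem}

\begin{proof}
Let $H\in\fa$. By Kingman's subadditive ergodic theorem,
$\om_c(1,\exp kH)/k$ converges almost everywhere and in $L^1$ to a bounded
function $\varphi$. Since $A$ is abelian and $\om_c$ is Lipschitz, $\varphi$
is $A$-invariant. For $u\in N$ choose $a_i\in A$ with $a_iua_i^{-1}\to1$.
Then, by Mautner's argument,
$$\|u\varphi-\varphi\|_2=\|a_iua_i^{-1}\varphi-\varphi\|_2\to0.$$
So $\varphi$ is $S$-invariant, and hence equals a constant $\|H\|_c$.

By invariance of $\mu$, the ratio $\om_c(\exp kH,\exp kH')/k$ converges in
measure to $\|H'-H\|_c$. It follows that $\|\cdot\|_c$ is a seminorm which
satisfies the four-point inequality with constant 0. A 0-hyperbolic normed
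space is an $\R$-tree, so it has dimension $\le1$. We take for $\fa_c$ the
kernel of $\|\cdot\|_c$.
\end{proof}

Consequently, if $H\in\fa_c$ and the sequence $\exp(-kH)g_k\exp(kH)$ is
bounded, then $\ell_c(g_k)=o(k)$.

\subsection{The commutator}

Since the restricted root system is irreducible of rank $\ge2$, it has
simple roots $\al,\be$ with $\langle\al,\be\rangle<0$. By the representation
theory of $\mathfrak{sl}_2$, there are $U\in\fg_\al$ and $V\in\fg_\be$ with
$[U,V]\ne0$. Put
$$u_k=\exp(e^kU),\qquad v_k=\exp(e^kV),\qquad w_k=u_kv_ku_k^{-1}v_k^{-1}.$$
The Campbell--Hausdorff formula gives a finite sum
$$\log w_k=\sum_{i,j\ge1}e^{(i+j)k}W_{ij},\qquad
W_{ij}\in\fg_{i\al+j\be},\quad W_{11}=[U,V].$$
For $H\in\fa$, the component of $\Ad(w_k)H$ in $\fg_{\al+\be}$ is
$-(\al+\be)(H)e^{2k}[U,V]$. Since $\ln\|\Ad g\|=O(|g|+1)$, the distance
$|w_k|$ grows at least linearly in $k$.

We show that $\ell_c(w_k)=o(k)$ for every $c$, which contradicts
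\eqref{eq:ell}. Suppose first that neither $\al$ nor $\be$ vanishes on
$\fa_c$. For $H\in\fa_c$ with $\al(H)=1$ we have
$\exp(-kH)u_k\exp(kH)=u_0$, so $\ell_c(u_k)=o(k)$. Likewise
$\ell_c(v_k)=o(k)$, and therefore $\ell_c(w_k)=o(k)$.

Otherwise, say, $\al$ vanishes on $\fa_c$, and then $\fa_c=\ker\al$. As
$\al$ and $\be$ are independent, there is $H\in\fa_c$ with $\be(H)$
arbitrarily large. For such $H$ the sequence
$$\exp(-kH)w_k\exp(kH)=\exp\sum_{i,j\ge1}e^{(i+j-j\be(H))k}W_{ij}$$
is bounded, and again $\ell_c(w_k)=o(k)$. This proves
Theorem~\ref{Thm:rank}.\qed

\end{document}
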